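\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\title{A short proof of torsion-freeness for the Hilbert scheme
of points on a surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\Z{\mathbf{Z}}
\def\C{\mathbf{C}}
\def\I{\mathcal{I}}
\def\ZZ{\mathcal{Z}}
\def\Ext{\operatorname{Ext}}
\def\Extcal{\mathcal{E}xt}
\def\RHom{\operatorname{RHom}}
\def\rank{\operatorname{rank}}
\def\pr{\operatorname{pr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\maketitle

Let $X$ be a smooth complex projective surface. Its subschemes of
length $n$ are parametrized by the Hilbert scheme $X^{[n]}$, which is
smooth and projective of dimension $2n$ \cite{Fogarty}. G\"ottsche
computed the Betti numbers of $X^{[n]}$ \cite{Gottsche}, and so to find
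the integral cohomology groups it remains to find their torsion.

Totaro proved that $H^*(X^{[n]},\Z)$ has no torsion when $H^*(X,\Z)$
has none \cite[Theorem 3.1]{Totaro}. We give a simpler proof of that
theorem, including its version for a single prime
(Theorem \ref{cohomology}). The method also gives his analogous result
on Chow motives over any field (Theorem \ref{motive}).

The first case to be understood was the projective plane, where
Ellingsrud and Str\o mme decomposed the Hilbert scheme into cells
\cite{ES1}. They later obtained generators for the cohomology by
expressing the diagonal in terms of Chern classes \cite{ES2}, a method
developed further by Beauville \cite{Beauville}. Markman combined it
with the K\"unneth formula in topological $K$-theory to prove
torsion-freeness for Poisson surfaces \cite[Theorem 1]{Markman}.
Totaro's proof, the only one we know of for arbitrary surfaces, rests on
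two further results. One is Gholampour and Thomas's formula for the
virtual cycle of a nested Hilbert scheme \cite[Theorem 6.3]{GT1}. That
is proved by removing $H^1(X,O)$ and $H^2(X,O)$ from the complex
$\RHom(I_Z,I_W)$, identifying the degeneracy locus of the new complex
and its obstruction theory, and applying the Thom--Porteous formula. The
other is Markman's calculation of the Chern classes of a product of two
elements of $K^1$ \cite[Lemma 21]{Markman}.

We keep the strategy of decomposing the diagonal, but we need neither of
those results. The main point is that two subschemes $Z$ and $W$ of
length $n$ are equal exactly when the obvious map $I_Z\to O_W$ is zero.
We make that map into a section of a vector bundle of rank $2n$, so that
the diagonal is an ordinary top Chern class. No obstruction theory,
virtual cycle or degeneracy locus is involved, and the groups $H^i(X,O)$
never appear. The calculation in $K^1$ is replaced by the remark that
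$K$-theory classes are pulled back from Grassmannians and unitary
groups, whose cohomology is torsion-free. One device is borrowed from
Gholampour and Thomas: we pass to an affine bundle in order to lift a
map onto an unwanted cokernel \cite[section 6]{GT1},
\cite[section 1.1]{GT2}.

The proof uses that $X$ is projective. We do not address the questions
in \cite{Totaro} about more general complex surfaces.

\section{Tautological bundles}
\label{bundles}

This section sets up some standard sheaves on the Hilbert scheme. Let
$X$ be a smooth projective surface over any field, let $n\geq 1$, and
put $M=X^{[n]}$. The universal subscheme $\ZZ\subset M\times X$ is
finite and flat of degree $n$ over $M$, and its ideal sheaf $\I$ is flat
over $M$. For a sheaf $V$ on $M\times X$, write $V_Z$ for its
restriction to the fiber over a point $Z$ of $M$.

Choose a surjection from a vector bundle onto $\I$. The kernel is flat
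over $M$. On the fiber over $Z$ it is a second syzygy of $O_Z$ on a
smooth surface, hence locally free. So the kernel is a vector bundle,
and we can write the resulting resolution as
$$0\to V_1^*\to V_0^*\to \I\to 0,\qquad \rank V_0=\rank V_1+1.$$
Dualizing $V_1^*\to V_0^*\to O$ gives a section $\sigma$ of $V_0$ and a
map $d\colon V_0\to V_1$ with $d\sigma=0$. Let $C$ be the cokernel of
$d$, and let $G$ be the direct image of $C$ on $M$.

\begin{lemma}
\label{rank}
The sheaf $G$ is a vector bundle of rank $n$, with fibers $H^0(C_Z)$.
\end{lemma}

\begin{proof}
The sheaf $C$ vanishes outside $\ZZ$, which is finite over $M$. So its
direct image commutes with base change, and the fiber of $G$ at $Z$ is
$H^0(C_Z)$. The resolution shows that $C_Z=\Extcal^2(O_Z,O_X)$. By Serre
duality,
$$H^0(C_Z)=\Ext^2(O_Z,O_X)=H^0(K_X|_Z)^*,$$
which has dimension $n$ for every $Z$. Since $M$ is reduced, $G$ is
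locally free.
\end{proof}

Consider the maps
$$M\times X\xleftarrow{\ q\ }M\times \ZZ\xrightarrow{\ \pi\ }M\times M$$
given by the two projections of $\ZZ$. For a coherent sheaf $V$ on
$M\times X$, define $V^{[n]}=\pi_*q^*V$. Since $\pi$ is finite, this
construction is right exact and commutes with base change. In
particular, the fiber of $V^{[n]}$ at $(Z,W)$ is $H^0(V_Z|_W)$. Since
$\pi$ is also flat of degree $n$, a vector bundle of rank $r$ goes to a
vector bundle of rank $nr$.

\section{The diagonal as a zero locus}

Keep the notation of section \ref{bundles}. Write $p_1$ and $p_2$ for
the projections from $M\times M$ to $M$, and $\Delta$ for the diagonal.

\begin{theorem}
\label{diagonal}
Let $\xi=[V_0^{[n]}]-[V_1^{[n]}]+[p_1^*G]\in K_0(M\times M)$. Then
$[\Delta]=c_{2n}(\xi)$ in $CH^{2n}(M\times M)$.
\end{theorem}

\begin{proof}
By right exactness, we have an exact sequence
$$V_0^{[n]}\xrightarrow{\ d\ }V_1^{[n]}\to C^{[n]}\to 0.$$
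The section $\sigma$ induces a section $s$ of $V_0^{[n]}$ with $ds=0$.

The zero scheme of $s$ is $\Delta$. Indeed, a morphism $T\to M\times M$
is a pair of subschemes $Z,W\subset T\times X$, finite and flat of
degree $n$ over $T$. The pullback of $s$ to $T$ is the composite
$$(V_0^*)_T\twoheadrightarrow I_Z\to O_W,$$
which vanishes if and only if $W\subset Z$. In that case $O_Z\to O_W$ is
a surjection between locally free $O_T$-modules of rank $n$, and so
$W=Z$.

Next, restricting sections gives a map $\rho\colon p_1^*G\to C^{[n]}$.
On the fibers at $(Z,W)$ it is the map $H^0(C_Z)\to H^0(C_Z|_W)$, which
is onto because $C_Z$ has finite support. So $\rho$ is surjective.

By Jouanolou's lemma, every projective scheme over a field carries a
torsor under a vector bundle whose total space is affine
\cite[Lemme 1.5]{Jouanolou}. Let $h\colon S\to M\times M$ be such a
torsor. Vector bundles on $S$ are projective modules, and so $h^*\rho$
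lifts to a map $\lambda\colon h^*p_1^*G\to h^*V_1^{[n]}$. Then
$$(d,\lambda)\colon h^*V_0^{[n]}\oplus h^*p_1^*G\to h^*V_1^{[n]}$$
is surjective. Its kernel $E$ is a subbundle of class $h^*\xi$ and of
rank
$$n\rank V_0+n-n\rank V_1=2n.$$
The pair $(h^*s,0)$ is a section of $E$, because $ds=0$. Its zero scheme
is $h^{-1}(\Delta)$, which is smooth of codimension $2n$ in the smooth
scheme $S$. Therefore $h^*[\Delta]=c_{2n}(E)=h^*c_{2n}(\xi)$
\cite[Proposition 14.1]{Fulton}. This proves the theorem, since $h^*$ is
an isomorphism on Chow groups by homotopy invariance
\cite[Corollary 2.5.7]{Kresch}.
\end{proof}

\begin{remark}
The class $\xi$ differs from that of the family of complexes
$\RHom(I_Z,I_W)[1]$ by the constant $\chi(X,O)$. So we have recovered
the formula for the diagonal that Totaro deduces from \cite{GT1}. The
passage to $S$ is needed even for $n=1$: on the square of a general
algebraic K3 surface, no section of an algebraic bundle of rank 2 has
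the diagonal as its zero scheme \cite[Theorem 1]{PSP}.
\end{remark}

\section{Torsion-freeness}

\begin{theorem}[Totaro]
\label{cohomology}
Let $X$ be a smooth complex projective surface whose integral cohomology
is torsion-free. Then so is the integral cohomology of $X^{[n]}$, for
all $n\geq 0$. The same holds with ``torsion-free'' replaced by ``free
of $p$-torsion'', for any prime $p$.
\end{theorem}

We use three classical facts about topological $K$-theory. Here $Y$ is
any closed manifold.

\begin{enumerate}
\item[(a)] Every element of $K^0(Y)$ is pulled back from the
Grassmannian of all linear subspaces of some $\C^m$, and every element
of $K^1(Y)$ is pulled back from some unitary group $U(m)$ \cite{Atiyah}.
These spaces have torsion-free integral cohomology.

\item[(b)] If $H^*(X,\Z)$ is torsion-free, then the external product
$$K^*(Y)\otimes K^*(X)\to K^*(Y\times X)$$
is an isomorphism. Indeed, the Atiyah--Hirzebruch spectral sequence has
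torsion differentials \cite[section 2.4]{AH1}, and so $K^*(X)$ is free.
The two sides are then cohomology theories on finite complexes $Y$ which
agree on a point. If $H^*(X,\Z)$ is only free of $p$-torsion, the same
reasoning applies after tensoring with $\Z_{(p)}$.

\item[(c)] The complex structure of $X$ defines a pushforward
$K^0(Y\times X)\to K^0(Y)$, which commutes with pullback along
continuous maps $Y'\to Y$. When $Y$ is a smooth projective variety, it
takes the class of a coherent sheaf $F$ to $\sum_i(-1)^i[R^i\pr_{Y*}F]$
\cite{AH2,BFM}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{cohomology}]
We can assume that $n\geq 1$. Define
$$\Phi_Y\colon K^0(Y\times X)\to K^0(Y\times M)$$
by pulling back to $Y\times M\times X$, multiplying by the pullback of
$[O_{\ZZ}]\in K^0(M\times X)$, and pushing forward along $X$. By (c),
$\Phi_Y$ is natural in $Y$. Also $\Phi_M[V]=[V^{[n]}]$ for an algebraic
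vector bundle $V$ on $M\times X$, since the finite map $\pi$ has no
higher direct images. So, with $v=[V_0]-[V_1]$, we have
$\xi=\Phi_M(v)+[G]\times 1$.

Suppose that $H^*(X,\Z)$ is torsion-free. By (b), $v$ is a finite sum
$\sum a_i\times x_i$ with $a_i\in K^*(M)$ and $x_i\in K^*(X)$
homogeneous. By (a), there is a continuous map $f$ from $M$ to a finite
product $P$ of Grassmannians and unitary groups such that $[G]$ and all
the $a_i$ are pulled back by $f$. Then $v$ is pulled back from
$P\times X$. By naturality of $\Phi$,
$$\xi=(f\times 1)^*\eta\qquad\text{for some }\eta\in K^0(P\times M).$$

Call a class on a product of two spaces \emph{decomposable} if it is a
sum of external products. The decomposable classes form a subring. Since
$H^*(P,\Z)$ is torsion-free, every class in $H^*(P\times M,\Z)$ is
decomposable. Hence so is each $c_i(\xi)=(f\times 1)^*c_i(\eta)$. By
Theorem \ref{diagonal}, we can write
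$[\Delta]=\sum_j\alpha_j\times\beta_j$ with
$\alpha_j,\beta_j\in H^*(M,\Z)$. Every $u\in H^*(M,\Z)$ then satisfies
\begin{equation}
\label{identity}
u=p_{1*}\big([\Delta]\cdot p_2^*u\big)
=\sum_j\bigg(\int_M\beta_j u\bigg)\alpha_j.
\end{equation}
For a torsion class $u$, the integers $\int_M\beta_ju$ vanish, and hence
so does $u$.

Finally, suppose only that $H^*(X,\Z)$ has no $p$-torsion. By (b), $Nv$
is decomposable for some positive integer $N$ prime to $p$. The argument
above then shows that all Chern classes of $N\xi$ are decomposable.
Since $c(N\xi)=c(\xi)^N$, we have
\begin{equation}
\label{root}
c_i(N\xi)=Nc_i(\xi)+\big(\text{an integer polynomial in }
c_1(\xi),\ldots,c_{i-1}(\xi)\big)
\end{equation}
for $i\geq 1$. By induction, each $c_i(\xi)$ is decomposable with
coefficients in $\Z_{(p)}$. So (\ref{identity}) holds with those
coefficients, and $H^*(M,\Z)\otimes\Z_{(p)}$ is torsion-free.
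\end{proof}

\section{The integral Chow motive}

Theorem \ref{diagonal} holds in Chow groups over any field, and so it
also yields the motivic statement \cite[Theorem 4.1]{Totaro}. The
deduction follows Totaro's. We write out the two steps for which he
refers to \cite[Proposition 4.1]{GO} and
\cite[proof of Theorem 4.1]{Totaromotive}.

\begin{theorem}[Totaro]
\label{motive}
Let $R$ be a principal ideal domain containing $\Z$, and consider Chow
motives over a field with coefficients in $R$. If the motive of a smooth
projective surface $X$ is a finite direct sum of Tate motives, then so
is the motive of $X^{[n]}$, for all $n\geq 0$.
\end{theorem}

\begin{proof}
For a smooth projective variety $Y$, the diagonal is decomposable in
$CH^*(Y\times Y)\otimes R$ exactly when the identity of the motive of
$Y$ factors through a finite sum of Tate motives, that is, when the
motive is a summand of such a sum. Any such summand is itself a sum of
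Tate motives, because there are no nonzero maps between different Tate
motives and finitely generated projective $R$-modules are free. So we
know that the diagonal of $X$ is decomposable, and we have to prove the
same for $M=X^{[n]}$, $n\geq 1$.

Composing with the diagonal of $X$ shows that every element of
$CH^*(M\times X)\otimes R$ is decomposable. Filter $K_0(M\times X)$ by
dimension of support. The map $[T]\mapsto [O_T]$ is a surjection from
the Chow groups to the associated graded group
\cite[Example 15.1.5]{Fulton}, and it takes $[T]\times[T']$ to the class
of $O_T\boxtimes O_{T'}$. By induction on the filtration, the cokernel
$Q$ of
$$K_0(M)\otimes K_0(X)\to K_0(M\times X)$$
satisfies $Q\otimes R=0$. Since $R$ is flat over $\Z$, the same is true
for every cyclic subgroup of $Q$. Hence $N([V_0]-[V_1])$ is decomposable
in $K_0(M\times X)$ for some positive integer $N$ which is invertible in
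$R$.

The functor $V\mapsto V^{[n]}$ is exact on vector bundles. For bundles
$A$ on $M$ and $B$ on $X$, it takes $A\boxtimes B$ to $A\boxtimes B'$,
where $B'$ is the tautological bundle on $M$ with fibers $H^0(B|_W)$. So
$N\xi$ is an integer combination of external products of vector bundles.
The Chern classes of a tensor product are integer polynomials in those
of the factors, and so the Chern classes of $N\xi$ are decomposable. By
(\ref{root}) and Theorem \ref{diagonal}, $[\Delta]$ is decomposable in
$CH^*(M\times M)\otimes R$.
\end{proof}

\end{document}
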